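# A short proof that totally ordered $q$-factorization graphs are prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moura and Silva proved that a simple module for a quantum affine algebra of type $A$ is prime if its $q$-factorization graph is totally ordered. We give a short proof that takes place in the Grothendieck ring. It rests on one observation about composition factors of tensor products of Kirillov–Reshetikhin modules. The same proof gives the theorem in types $D$ and $E$.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$ or $E$, and let $U_q(\tilde{\mathfrak g})$ be its quantum loop algebra, with $q$ not a root of unity. All modules are finite-dimensional and of type 1. The simple modules $L(\pi)$ are indexed by Drinfeld polynomials $\pi$. A module is *prime* if it is not a tensor product of two nontrivial modules.

Every $\pi$ is uniquely a product of Kirillov–Reshetikhin (KR) polynomials no two of which are in special position (see §2). These are its *$q$-factors*. They are the vertices of the *$q$-factorization graph* $G(\pi)$ of [MS1]. There is an arrow $\nu\to\mu$ when $L(\nu)\otimes L(\mu)$ is reducible and the centre of $\nu$ is a positive power of $q$ times the centre of $\mu$. The graph is *totally ordered* if any two vertices are joined by a directed path.

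**Theorem.** *Let $\mathfrak g$ be of type $A$, $D$ or $E$. If $G(\pi)$ is totally ordered, then $L(\pi)$ is prime.*

**Previous results.** Chari and Pressley classified the prime simple modules in type $A_1$ [CP1], and treated directed lines in type $A_2$ [CP3]. Mukhin and Young proved the primality of the modules attached to prime snakes [MY]. Moura and Silva proved the Theorem in type $A$ [MS1, Theorem 3.5.5]. In other types they proved it for directed lines [MS1, Theorem 3.5.4] and left the general case open. The sequels [MS2, BMS] quote the type $A$ theorem, and I know of no other proof of it.

The proof in [MS1] studies when tensor products are highest-$\ell$-weight modules. It uses a theorem reducing that property to pairs of factors, a lemma from [KKKO], and a series of criteria for deleting vertices. It then proceeds by induction on the number of vertices and by an infinite descent, whose step is a long technical lemma.

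**What is new.** We replace that machinery by one reducibility criterion, Proposition 2, whose proof takes two paragraphs. The Theorem follows by applying the criterion to a single pair of $q$-factors. The proof in type $A$ is §§3–4. The extension to types $D$ and $E$, which appears to be new, needs only the short §5 in addition. We use no result proved in [MS1], only the standard facts listed in §2. Non-simply-laced types are not treated.

Two ideas come from [MS1]: the first reduction to partitions of the set of $q$-factors, and the restriction to a short segment of the Dynkin diagram joining two of them. Looking at the extreme spectral parameter of a monomial goes back to [FM]. The symmetry (F3) below was applied to $q$-characters and tensor products in [H2].

## 2. Notation and standard facts

A totally ordered graph is connected. After a spectral shift we may therefore assume that all spectral parameters lie in $q^{\mathbb Z}$. We work over $\mathbb C$. This covers any algebraically closed field of characteristic zero: the modules concerned are defined over $\mathbb Q(q)$, and simplicity of $L(m)\otimes L(m')$ is the field-independent condition $\dim L(mm')=\dim L(m)\dim L(m')$.

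Let $I$ be the Dynkin diagram and $d(i,j)$ the distance in $I$. We write Drinfeld polynomials as *dominant* monomials (those with no negative exponent) in variables $Y_{i,t}$, $(i,t)\in I\times\mathbb Z$. Here $Y_{i,t}$ stands for the polynomial $1-q^tz$ at node $i$. Put
$$A_{i,t}=Y_{i,t-1}Y_{i,t+1}\prod_{j:\ d(i,j)=1}Y_{j,t}^{-1}.$$
The $A_{i,t}$ are multiplicatively independent. Let $\mathcal A$ be the monoid they generate. For $B\in\mathcal A$, let $\operatorname{supp}B$ be the set of $(i,t)$ such that $A_{i,t}$ occurs in $B$.

A *string*, or KR polynomial, is a monomial
$$\omega=[i;a,b]=Y_{i,a+1}Y_{i,a+3}\cdots Y_{i,b-1},\qquad b-a\in2\mathbb Z_{>0}.$$
It has length $(b-a)/2$ and centre $q^{(a+b)/2}$. We call
$$\omega^-=(i,a)\ \text{ its \emph{bottom}},\qquad \omega^+=(i,b)\ \text{ its \emph{top}}.$$
Two strings are in *special position* if they can be written as $[i;a,b]$ and $[i;a',b']$ with $a<a'\le b<b'$ and $a\equiv a' \pmod 2$.

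We use the following facts.

**(F1) $q$-characters** [FR; FM, Theorem 4.1]. The $q$-character $\chi_q$ embeds the Grothendieck ring in a Laurent polynomial ring, so the Grothendieck ring is commutative. Moreover, $\chi_q(L(m))$ is $m$ plus a sum of monomials $mB^{-1}$ with $1\ne B\in\mathcal A$.

Hence $L(m_1\cdots m_r)$ occurs exactly once as a composition factor of $L(m_1)\otimes\cdots\otimes L(m_r)$. Every other composition factor has the form $L(m_1\cdots m_rB^{-1})$ with $1\neq B\in\mathcal A$.

**(F2) KR modules** [N, Theorem 3.2; H1, Lemma 4.4]. If $\omega$ is a string and $\omega B^{-1}\neq\omega$ occurs in $\chi_q(L(\omega))$, then $\omega^+\in\operatorname{supp}B$.

**(F3) Reflection** [C1; CP2]. Let $m\mapsto\bar m$ be the substitution $Y_{i,t}\mapsto Y_{i,-t}$. Then $[L(m)]\mapsto[L(\bar m)]$ defines an automorphism of the Grothendieck ring. It is induced by the Cartan involution, followed by duality and a spectral shift.

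**(F4) Restriction** [CP2, §2]. Let $J\subseteq I$ be connected, and let $m_J$ be obtained from $m$ by deleting the $Y_{i,t}$ with $i\notin J$. Consider the weights of $L(m)$ that differ from the highest weight by a sum of simple roots in $J$. The sum of these weight spaces is the simple $U_q(\tilde{\mathfrak g}_J)$-module $L_J(m_J)$.

In particular, if $L(m)\otimes L(m')$ is simple, then $\dim L_J(m_Jm'_J)=\dim L_J(m_J)\dim L_J(m'_J)$, so $L_J(m_J)\otimes L_J(m'_J)$ is simple.

**(F5) Rank one** [CP1]. In type $A_1$, a tensor product of KR modules is simple if and only if no two of the strings are in special position.

**(F6) Duals** [CP2]. In type $A_n$, the module $L([1;u,v])$ is a dual of $L([n;u+n+1,v+n+1])$. Their tensor product therefore has the trivial module $L(1)$ as a composition factor.

## 3. A reducibility criterion

**Lemma 1.** *Let $\omega_1,\dots,\omega_r$ be strings with product $m$, and let $L(mB^{-1})$, with $1\ne B\in\mathcal A$, be a composition factor of $\bigotimes_jL(\omega_j)$. Then $\operatorname{supp}B$ contains the top of some $\omega_j$ and the bottom of some $\omega_{j'}$.*

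*Proof.* The monomial $mB^{-1}$ occurs in $\prod_j\chi_q(L(\omega_j))$. So $B=\prod_jB_j$, where $\omega_jB_j^{-1}$ occurs in $\chi_q(L(\omega_j))$. Some $B_j\neq1$, and then $\omega_j^+\in\operatorname{supp}B$ by (F2).

By (F3), $L(\bar m\bar B^{-1})$ is a composition factor of $\bigotimes_jL(\bar\omega_j)$. By the first part, $\operatorname{supp}\bar B$ contains the top of some $\bar\omega_{j'}$. Reflection sends $A_{i,t}$ to $A_{i,-t}$ and $[i;a,b]$ to $[i;-b,-a]$, so $\omega_{j'}^-\in\operatorname{supp}B$. ∎

**Proposition 2.** *Let $\pi'=\mu_1\cdots\mu_r$ and $\pi''=\nu_1\cdots\nu_s$ be any factorizations into strings. Let $L(\mu_1\nu_1B^{-1})$, with $1\neq B\in\mathcal A$, be a composition factor of $L(\mu_1)\otimes L(\nu_1)$. If $\operatorname{supp}B$ contains none of the bottoms $\mu_j^-$ and none of the tops $\nu_j^+$, then $L(\pi')\otimes L(\pi'')$ is reducible.*

*Proof.* Put $T'=\bigotimes_jL(\mu_j)$ and $T''=\bigotimes_jL(\nu_j)$. By (F1), the module $M=L(\pi'\pi''B^{-1})$ is a composition factor of
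$$L(\mu_1\nu_1B^{-1})\otimes\bigotimes_{j>1}L(\mu_j)\otimes\bigotimes_{j>1}L(\nu_j),$$
and hence of $T'\otimes T''$. So there are composition factors $L(\pi'B_1^{-1})$ of $T'$ and $L(\pi''B_2^{-1})$ of $T''$, with $B_1,B_2\in\mathcal A$, whose tensor product has $M$ as a composition factor.

By (F1), $B_1B_2$ divides $B$ in $\mathcal A$. Thus $\operatorname{supp}B_1$ contains no $\mu_j^-$ and $\operatorname{supp}B_2$ contains no $\nu_j^+$. Lemma 1 forces $B_1=B_2=1$. Hence $L(\pi')\otimes L(\pi'')$ has the two distinct composition factors $M$ and $L(\pi'\pi'')$. ∎

## 4. Proof of the Theorem

Write $(i,s)\prec(j,t)$ if $t-s-d(i,j)\in2\mathbb Z_{>0}$. This is a strict partial order on $I\times\mathbb Z$, because $d(i,j)+d(j,k)-d(i,k)\in2\mathbb Z_{\ge0}$ in a tree.

**Lemma 3.** *If $\nu\to\mu$ is an arrow, then $\mu^-\prec\nu^-$ and $\mu^+\prec\nu^+$.*

*Proof in type $A$.* Let $\mu=[i;a,b]$ and $\nu=[j;a',b']$ have lengths $r$ and $s$. By the known description of the arrows [C2; OS], the ratio of the centres is $q^{r+s+d(i,j)-2p}$ for an integer $p<\min(r,s)$. Hence $a'-a=d(i,j)+2(r-p)$ and $b'-b=d(i,j)+2(s-p)$. ∎

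In §5 we prove Lemma 3 in all simply-laced types, without using this description. The rest of this section does not depend on the type.

Suppose that $G(\pi)$ is totally ordered. Number the $q$-factors $\omega_j=[i_j;a_j,b_j]$, $1\le j\le N$, in increasing order. Then there is an arrow $\omega_{j+1}\to\omega_j$ for each $j<N$. By Lemma 3 and transitivity,
$$a_l-a_k\ \text{ and }\ b_l-b_k\ \text{ lie in }\ d(i_k,i_l)+2\mathbb Z_{>0}\qquad\text{whenever }k<l.\tag{1}$$
Say that a pair $k<l$ *overlaps* if $a_l\le b_k$. No two $q$-factors are in special position, so (1) gives:
$$\text{if the pair }k<l\text{ overlaps, then }i_k\ne i_l.\tag{2}$$

Assume that $L(\pi)$ is not prime. Then $\pi=\pi'\pi''$ with $\pi',\pi''\neq1$ and $L(\pi')\otimes L(\pi'')$ simple. Apply (F4) and (F5) at each node. They show that no $q$-factor of $\pi'$ is in special position with one of $\pi''$, so together these are the $q$-factors of $\pi$. Thus
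$$\pi'=\prod_{j\in P'}\omega_j,\qquad\pi''=\prod_{j\in P''}\omega_j$$
for a partition of $\{1,\dots,N\}$ into nonempty sets $P'$ and $P''$. Call a pair *split* if it has one member in each set. By (F1), we are free to interchange $\pi'$ and $\pi''$.

### Case 1: no split pair overlaps

Choose a split pair $k<l$ with $l=k+1$, say with $k\in P'$ and $l\in P''$. Since $\omega_l\to\omega_k$ is an arrow, $L(\omega_k)\otimes L(\omega_l)$ has a composition factor $L(\omega_k\omega_lB^{-1})$ with $1\neq B\in\mathcal A$. We claim that
$$a_k<t<b_l\qquad\text{for all }(i,t)\in\operatorname{supp}B.\tag{3}$$
Take $(i,t)\in\operatorname{supp}B$ with $t$ least. Then $Y_{i,t-1}$ has negative exponent in $B^{-1}$. As $\omega_k\omega_lB^{-1}$ is dominant, $Y_{i,t-1}$ divides $\omega_k\omega_l$, so $t>a_k$. Taking $t$ greatest and using $Y_{i,t+1}$ gives $t<b_l$.

Now use (1) and (3).

- If $j\in P'$ and $\omega_j^-\in\operatorname{supp}B$, then $a_k<a_j<b_l$. So $j>k$, hence $j>l$, and the split pair $l<j$ overlaps.
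- If $j\in P''$ and $\omega_j^+\in\operatorname{supp}B$, then $a_k<b_j<b_l$. So $j<l$, hence $j<k$, and the split pair $j<k$ overlaps.

Neither can happen. By Proposition 2, $L(\pi')\otimes L(\pi'')$ is reducible, a contradiction.

### Case 2: some split pair overlaps

Choose an overlapping split pair $k<l$ with $d(i_k,i_l)$ minimal, say with $k\in P'$ and $l\in P''$. Let $J$ be the path from $i_k$ to $i_l$ in $I$. It has type $A_n$, where $n=d(i_k,i_l)+1$. Label its nodes $1,\dots,n$ so that $i_k=1$ and $i_l=n$. By (F4), $L_J(\pi'_J)\otimes L_J(\pi''_J)$ is simple. From now on we work with $\mathfrak g_J$, and keep only the $\omega_j$ with $i_j\in J$.

Put $u=a_l-n-1$ and $v=b_k$. By (1) and the overlap,
$$a_k\le u<v,\qquad v+n+1\le b_l,\qquad a_k\equiv u\equiv v \pmod 2 .$$
So $\mu=[1;u,v]$ is an upper piece of $\omega_k$, and $\nu=[n;u+n+1,v+n+1]$ is a lower piece of $\omega_l$:
$$\omega_k=[1;a_k,u]\cdot\mu,\qquad\omega_l=\nu\cdot[n;v+n+1,b_l],\tag{4}$$
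where empty strings are omitted.

In type $A_n$ we have the telescoping product $\prod_{c=1}^nA_{c,s+c}=Y_{1,s}Y_{n,s+n+1}$. Multiplying over $s=u+1,u+3,\dots,v-1$ shows that $B:=\mu\nu$ belongs to $\mathcal A$, and that
$$a_l-(n-c)\le t\le b_k+(c-1)\qquad\text{for all }(c,t)\in\operatorname{supp}B.\tag{5}$$
By (F6), $L_J(\mu\nu B^{-1})=L_J(1)$ is a composition factor of $L_J(\mu)\otimes L_J(\nu)$.

Factor $\pi'_J$ and $\pi''_J$ into the strings $\omega_j$, with $\omega_k$ and $\omega_l$ cut as in (4). We check the hypothesis of Proposition 2.

- The pieces of $\omega_k$ have bottoms $(1,a_k)$ and $(1,u)$, which violate the lower bound in (5). The pieces of $\omega_l$ have tops $(n,v+n+1)$ and $(n,b_l)$, which violate the upper bound.
- Suppose that $j\in P'$ and $\omega_j^-=(c,a_j)\in\operatorname{supp}B$. The lower bound in (5), with (1), excludes $j<l$, so $j>l$. The upper bound gives $a_j\le b_k+c-1<b_l$. Thus $l<j$ is an overlapping split pair at distance $n-c$, and minimality forces $c=1$. But then $i_j=i_k$ and $a_j\le b_k$, contradicting (2).
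- Suppose that $j\in P''$ and $\omega_j^+=(c,b_j)\in\operatorname{supp}B$. The upper bound in (5), with (1), excludes $j>k$, so $j<k$. The lower bound gives $b_j\ge a_l-(n-c)>a_k$. Thus $j<k$ is an overlapping split pair at distance $c-1$, and minimality forces $c=n$. But then $i_j=i_l$ and $a_l\le b_j$, contradicting (2).

By Proposition 2, $L_J(\pi'_J)\otimes L_J(\pi''_J)$ is reducible, a contradiction. ∎

This completes the proof of the theorem of Moura and Silva.

## 5. Types $D$ and $E$

It remains to prove Lemma 3 for every simply-laced $\mathfrak g$. We use one more standard fact.

**(F7) Fundamental modules** [FM, §6]. If $Y_{i,s}B^{-1}$ occurs in $\chi_q(L(Y_{i,s}))$, then $t>s$ for all $(j,t)\in\operatorname{supp}B$.

For a string $\mu$, the module $L(\mu)$ is a composition factor of the tensor product of the $L(Y_{i,s})$ with $Y_{i,s}$ dividing $\mu$. So (F7) gives:
$$\text{if }\mu B^{-1}\text{ occurs in }\chi_q(L(\mu)),\text{ then }\mu^-\notin\operatorname{supp}B.\tag{6}$$

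*Proof of Lemma 3.* The conclusion forces the centre of $\nu$ to be a positive power of $q$ times that of $\mu$. It therefore suffices to prove the conclusion up to interchanging $\mu$ and $\nu$. Choose a composition factor $L(\mu\nu B^{-1})$ of $L(\mu)\otimes L(\nu)$ with $1\neq B\in\mathcal A$. We claim that every $x\in\operatorname{supp}B$ satisfies
$$(\mu^-\prec x\ \text{ or }\ \nu^-\prec x)\qquad\text{and}\qquad(x\prec\mu^+\ \text{ or }\ x\prec\nu^+).\tag{7}$$

We prove the first half for $x=(i,t)$ by induction on $t$. Since $\mu\nu B^{-1}$ is dominant, the factor $Y_{i,t-1}^{-1}$ of $A_{i,t}^{-1}$ must be cancelled. If $Y_{i,t-1}$ divides $\mu$ or $\nu$, then the bottom of that string is $\prec x$. Otherwise $\operatorname{supp}B$ contains a point $y=(j,t-1)$ with $d(i,j)=1$. By induction, $\mu^-\prec y$ or $\nu^-\prec y$. Distances from a fixed node to $i$ and to $j$ differ by exactly one, so any point $\prec y$ is also $\prec x$. This proves the first half. The second follows by applying it to the dominant monomial $\bar\mu\bar\nu\bar B^{-1}$.

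By Lemma 1, $\operatorname{supp}B$ contains one of the two tops, say $\mu^+$. Then (7) gives $\mu^+\prec\nu^+$, and a second use of (7) gives $\nu^+\notin\operatorname{supp}B$.

Write $\mu\nu B^{-1}$ as a monomial of $\chi_q(L(\mu))$ times a monomial of $\chi_q(L(\nu))$. By (F2), the second must be $\nu$, so the first is $\mu B^{-1}$. By (6), $\mu^-\notin\operatorname{supp}B$. Lemma 1 now gives $\nu^-\in\operatorname{supp}B$, and (7) gives $\mu^-\prec\nu^-$. ∎
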